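\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}

\title{Locally optimal quantizers of Gaussian processes and the Shannon bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp rates of functional quantization concern global minimizers of the distortion, whereas numerical methods can only be expected to return local ones. In this article, we show that for Gaussian laws local minimizers also reach Shannon's distortion-rate bound, at the rate set by the weights of their cells.

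The main estimate holds for every Gaussian measure on a Hilbert space, with constants independent of the dimension and of the number of points. Outside a family of exponentially small total probability, no Voronoi cell of a locally optimal quantizer has a distortion significantly above the one that Shannon's bound assigns to its weight.

For a process with regularly varying Karhunen-Lo\`eve eigenvalues, we deduce that the distortion of a locally optimal quantizer is equivalent, as it tends to $0$, to the optimal distortion at level $N_*$, the number of cells needed to carry half of the mass. If using the lightest point to split the heaviest cell brings no improvement, the quantizer is asymptotically optimal for its full size.

Finally, for quantization with equal weights in high dimension, we prove with no further condition that every local minimum is asymptotically a global one.
\end{abstract}

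\section*{Introduction}

Let $X$ be a centered Gaussian random variable in a separable Hilbert space $E$, typically a process on $[0,T]$ viewed in $L^2([0,T])$. We take $E$ to be the support of its law $\mu$. We denote by $\Lambda$ its covariance operator and by $X=\sum_j\sqrt{\lambda_j}\,\xi_je_j$ its Karhunen-Lo\`eve expansion, with $\lambda_1\ge\lambda_2\ge\dots>0$. A codebook is a set $\Gamma=\{a_1,\dots,a_N\}$ of distinct points of $E$, and its distortion is
$$
\cD(\Gamma)=\E\min_{1\le i\le N}|X-a_i|^2 .
$$
The least distortion at level $N$ is written $\mathcal E_N^2$. The distortion governs the error of quantization-based cubature and the variance of functional stratification; see \cite{CP} and the article of Corlay \cite{Corlay}, which is our starting point.

The benchmark for $\mathcal E_N^2$ comes from reverse water-filling. For a level $\theta>0$, set
\begin{equation}\label{eq:water}
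D(\theta)=\sum_j\min(\lambda_j,\theta),\qquad R(\theta)=\frac12\sum_j\log_+\frac{\lambda_j}{\theta},\qquad d(\theta)=\frac{D(\theta)}{\theta}.
\end{equation}
Shannon's distortion-rate function $\Delta$ is defined by $\Delta(R(\theta))=D(\theta)$, and $d(\theta)$ is the effective dimension at level $\theta$. Luschgy and Pag\`es \cite{LP} proved that $\mathcal E_N^2\sim\Delta(\log N)$ when the eigenvalues are regularly varying. For Brownian motion, this reads $\mathcal E_N^2\sim 2T^2/(\pi^2\log N)$.

The known ways of reaching this rate use random codes or products of globally optimal block quantizers \cite{LP,LPW}. The codebooks used in practice are produced by Lloyd's algorithm or by stochastic gradient descent \cite{PP}, which are local methods. In dimension one, log-concavity makes the local minimizer unique \cite{Kieffer}. In higher dimension there can be several \cite{GK}, and we know of no earlier result that compares an arbitrary local minimum with Shannon's bound. Stationarity alone is not enough. The codebook $\{\pm\sqrt{2/\pi}\}^n$ is a fixed point of Lloyd's algorithm for $\mathcal N(0,I_n)$, and its distortion is $(1-2/\pi)n$, against $n/4$ for the bound.

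\medskip
In this article, we show that the second-order condition closes this gap. We call $\Gamma$ \emph{locally optimal} if no small displacement of a single point decreases $\cD(\Gamma)$. Every local minimizer of the distortion on $E^N$ has this property. Let $p_i$ be the probability of the Voronoi cell of $a_i$, and let $\delta_i$ be the mean of $|X-a_i|^2$ given that $X$ lies in this cell. Theorem \ref{thm:main} states that, for every locally optimal codebook, every $\theta>0$ and every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\sum\Big\{p_i:\ \delta_i>(1+\varepsilon)D(\theta)\ \text{ and }\ p_i<e^{-R(\theta)-\varepsilon d(\theta)}\Big\}\le2e^{-c\varepsilon^7d(\theta)},
\end{equation}
where $c>0$ is a universal constant.

Define the \emph{effective size} $N_*(\Gamma)$ as the least number of cells of total probability at least $1/2$. For regularly varying eigenvalues, locally optimal codebooks satisfy
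$$
\cD(\Gamma)\sim\Delta(\log N_*(\Gamma))\sim\mathcal E_{N_*(\Gamma)}^2\qquad\text{as }\cD(\Gamma)\to0
$$
(Theorem \ref{thm:functional}). The same holds for $\mathcal N(0,I_n)$ as $n\to\infty$ (Theorem \ref{thm:iid}). In these regimes, a local minimizer can miss the sharp constant only by spending almost all of its points on cells that together carry less than half of the mass. This is ruled out by a single test, of a kind used in practice \cite{LBG,Fritzke}: remove the lightest point and split the heaviest cell. When the weights are constrained to be equal, no test is needed in high dimension (Theorem \ref{thm:equal}). For that problem, M\'erigot, Santambrogio and Sarrazin \cite{MSS} obtained bounds in fixed dimension under a separation condition on the points.

We do not prove that $\log N_*\sim\log N$ for \emph{every} locally optimal codebook, and we leave this question open. We make no claim about running times.

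\medskip
The proof compares two rates of growth. By local optimality and Pr\'ekopa's theorem, a cell with large variance gains mass slowly when its faces are pushed outward. By the entropy power inequality, a light cell spreads quickly under Gaussian noise. The two rates are incompatible beyond Shannon's bound. The second variation that we use goes back to Pollard \cite{Pollard}. The idea that a cluster is stable only while its variance stays below a temperature appears in deterministic annealing \cite{Rose}. Zamir and Feder \cite{ZF} showed that the error of globally optimal lattice quantizers is white and asymptotically Gaussian.

Section \ref{sec:background} collects the known inequalities that we need. Section \ref{sec:cells} draws the consequences of local optimality for one cell. Section \ref{sec:noise} contains the noise argument and the proof of (\ref{eq:main}). Section \ref{sec:asymptotics} is devoted to the asymptotic results. A boundary computation is deferred to Appendix \ref{sec:appendix}.

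\section{Shannon's bound and related inequalities}\label{sec:background}

The letters $c$ and $C$ denote positive universal constants, which may change from line to line. We write $F(x)=\min_i|x-a_i|$, so that $\cD(\Gamma)=\E F(X)^2$. Note that $d$ is non-increasing and that $D(t\theta)\le tD(\theta)$ for $t\ge1$.

\begin{enumerate}
\item \emph{The converse bound} (compare \cite{KV}). Let $S_\theta=\sum_j\min(\lambda_j,\theta)\xi_j^2$. Its mean is $D(\theta)$ and its variance is at most $2\theta^2d(\theta)$. For $a\in E$, the expectation of $\exp((S_\theta-|X-a|^2)/2\theta)$ factorizes over the coordinates. The $j$th factor equals $\sqrt{\theta/\lambda_j}$ if $\lambda_j>\theta$, and is at most $1$ otherwise. So this expectation is at most $e^{-R(\theta)}$. Summing over cells, Jensen's and Markov's inequalities give, for every codebook,
\begin{equation}\label{eq:converse}
\cD(\Gamma)\ge\Delta(\log N),\qquad \tfrac12\le N_*e^{-R(\theta)}+\PP\big(F(X)^2>S_\theta\big).
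\end{equation}

\item \emph{Log-concavity.} Marginals of log-concave functions are log-concave \cite{Prekopa}. Given that $X$ lies in a convex polyhedron, its finite-dimensional marginals are log-concave and its covariance is at most $\Lambda$ \cite{BL}. A centered real log-concave variable $Y$ has exponential tails at the scale of its standard deviation \cite{Borell}. Hence, for a universal $c_0\in(0,1)$ and every event $A$,
\begin{equation}\label{eq:lc}
\E Y_\pm^2\ge\tfrac14(\E|Y|)^2\ge c_0\,\E Y^2,\qquad \E[Y^2\mid A]\le C\Big(1+\log\frac1{\PP(A)}\Big)^2\E Y^2 .
\end{equation}
By a theorem of Lee and Vempala \cite{LV}, a log-concave law on $\R^n$ with covariance $\Sigma$ satisfies
\begin{equation}\label{eq:LV}
\var f\le C\,(\tr\Sigma^2)^{1/2}\;\E|\nabla f|^2 .
\end{equation}

\item \emph{Gaussian concentration} \cite{Ledoux}. We have $\var f(X)\le\lambda_1\E|\nabla f(X)|^2$. If $f$ is $1$-Lipschitz, then $\PP(|f(X)-\E f(X)|>t)\le2e^{-t^2/2\lambda_1}$. Moreover, with $\Psi(z)=\PP(\xi_1>z)$ and $r\ge0$,
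\begin{equation}\label{eq:iso}
\PP(f(X)>t)=\Psi(z)\quad\Longrightarrow\quad\PP\big(f(X)>t+r\sqrt{\lambda_1}\big)\le\Psi(z+r).
\end{equation}

\item \emph{Entropy} \cite{CT}. The relative entropy satisfies $\HH(\nu|\mu)\ge\int f\,d\nu-\log\int e^fd\mu$. In particular, $|\E[X|A]|^2\le2\lambda_1\log(1/\PP(A))$. For a real random variable $\zeta$, let $\HH(\zeta)$ be its relative entropy with respect to $\mathcal N(0,1)$. Put $m=\E\zeta$ and $q=\E\zeta^2-1$, and let $v$ be the entropy power of $\zeta$. Let $\zeta'=\rho\zeta+\sqrt{1-\rho^2}\,\xi$, where $\xi$ is an independent standard normal variable. Then
\begin{equation}\label{eq:epi}
2\HH(\zeta)=q-\log v,\qquad v\le\var\zeta=q+1-m^2,\qquad 2\HH(\zeta')\le\rho^2q-\log(\rho^2v+1-\rho^2).
\end{equation}
The last bound is the entropy power inequality \cite{Stam}.
\end{enumerate}

\section{Local optimality and the growth of a cell}\label{sec:cells}

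\subsection{Cells and their faces}

Let $N\ge2$. With Section \ref{sec:equal} in view, we allow real offsets $\omega_1,\dots,\omega_N$ and set
$$
\Phi(x)=\min_k\big(|x-a_k|^2-\omega_k\big).
$$
The cell $V_i$ is the set where the index $i$ attains this minimum. We assume that every $p_i=\mu(V_i)$ is positive. Voronoi cells correspond to $\omega=0$, in which case $\Phi=F^2$ and the assumption holds automatically.

We write $\E_i$ for the expectation given $X\in V_i$, and $\delta_i=\E_i|X-a_i|^2$. The covariance of $X$ under $\E_i$ is $\Sigma_i$, with eigenvalues $s_{i,1}\ge s_{i,2}\ge\cdots$, completed by zeros in finite dimension. Since $\Sigma_i\le\Lambda$, we have $s_{i,j}\le\lambda_j$. The cell is \emph{centered} if $\E_iX=a_i$, and then $\delta_i=\tr\Sigma_i$.

Consider the affine functions $\ell_{ik}(x)=\frac12(|x-a_i|^2-\omega_i-|x-a_k|^2+\omega_k)$ and the convex function $\psi_i=\max_{k\ne i}\ell_{ik}$. Then $V_i=\{\psi_i\le0\}$ and
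\begin{equation}\label{eq:psi}
2\psi_i^+(x)=|x-a_i|^2-\omega_i-\Phi(x).
\end{equation}
Let $\varphi_{ik}$ be the density of $\ell_{ik}(X)$. The face between $V_i$ and $V_k$ carries the measure
$$
\sigma_{ik}(A)=\sigma_{ki}(A)=\varphi_{ik}(0)\,\PP\big(X\in A\cap V_i\mid\ell_{ik}(X)=0\big),
$$
and we put $\sigma_i=\sum_{k\ne i}\sigma_{ik}$. For a family $h=(h_1,\dots,h_N)$ of continuous affine functions,
\begin{equation}\label{eq:gain}
\E\min_k\Big(\tfrac12\big(|X-a_k|^2-\omega_k\big)-h_k(X)\Big)=\tfrac12\E\Phi(X)-\sum_ip_i\,\E_ih_i(X)-G(h),
\end{equation}
where $G(h)=\sum_ip_i\,\E_i\max_k(\ell_{ik}+h_k-h_i)(X)$. The function $G$ is convex and non-negative, and $G(0)=0$.

\begin{lemm}[Boundary expansions]\label{lem:boundary}
\begin{enumerate}
\item If $f$ is continuous with polynomial growth, then $s\mapsto\E[f(X)\1_{\psi_i(X)\le s}]$ has derivative $\int f\,d\sigma_i$ at $s=0$.
\item If $h^t\to h$ as $t\downarrow0$ along some sequence, then along this sequence
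$$
\liminf t^{-2}G(th^t)\ge\frac12\sum_{i<k}\int(h_i-h_k)^2d\sigma_{ik}.
$$
\end{enumerate}
\end{lemm}
\noindent The proof is given in Appendix \ref{sec:appendix}.

\begin{prop}[First and second-order conditions]\label{prop:second}
If $\Gamma$ is locally optimal, then its Voronoi cells are centered, and for every $i$ and every unit vector $g$,
\begin{equation}\label{eq:second}
\int\langle x-a_i,g\rangle^2\,\sigma_i(dx)\le p_i .
\end{equation}
\end{prop}
\begin{pf}
Move $a_i$ to $a_i+tg$. This corresponds in (\ref{eq:gain}) to the family $th^t$, where $h_i^t(x)=\langle x-a_i,g\rangle-t/2$ and $h_k^t=0$ for $k\ne i$. For small $t>0$, local optimality gives
$$
tp_i\,\E_i\langle X-a_i,g\rangle+G(th^t)\le\tfrac12t^2p_i .
$$
Since $G\ge0$ and $g$ is arbitrary, the cell is centered. Lemma \ref{lem:boundary} then yields (\ref{eq:second}).
\end{pf}

\subsection{Growth of a cell}

We measure the growth of the sets $\{\psi_i\le s\}$ by
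$$
K_i(\theta)=\frac1{p_i}\,\E\,e^{-\psi_i^+(X)/\theta}=\int_0^\infty\frac{\PP(\psi_i(X)\le s)}{p_i}\,e^{-s/\theta}\,\frac{ds}\theta .
$$
Inequality (\ref{eq:second}) does not bound the total mass of $\sigma_i$, because of the quadratic weight. We therefore keep this weight, and use the fact that each of its two halves is log-concave.

\begin{lemm}[Growth of a centered cell]\label{lem:growth}
Let $V_i$ be centered, let $\vartheta>0$, and write $Y_g(x)=\langle x-a_i,g\rangle$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\vartheta\int Y_g^2\,d\sigma_i\le c_0\,p_i\,\E_iY_g(X)^2$ for some $g\ne0$;
\item[(b)] $\vartheta\int Y_g^2\,d\sigma_i\le p_i\,\E_iY_g(X)^2$ for all $g$ in some two-dimensional subspace.
\end{enumerate}
Then $K_i(\theta)\le C\alpha^{-4}$ whenever $0<\alpha\le1/2$ and $\theta\le(1-\alpha)\vartheta$.
\end{lemm}
\begin{pf}
Fix $s>0$. Let $A=\{\psi_i(X)\le s\}$ and define $L\ge0$ by $\PP(A)=p_ie^L$. In case (a), take the given $g$. In case (b), take $g\ne0$ in the subspace with $\E[Y_g(X)\mid A]=0$. Put $Y=Y_g(X)$ and $u=\E_iY^2$. Given $A$, the variable $Y$ is log-concave and the cell has probability $e^{-L}$. By (\ref{eq:lc}),
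\begin{equation}\label{eq:varA}
\var(Y\mid A)\ge\frac{c\,u}{(1+L)^2}.
\end{equation}
The functions $M_\pm(r)=\E[Y_\pm^2\1_{\psi_i(X)\le r}]$ are log-concave in $r$, by Pr\'ekopa's theorem. Hence
$$
M_\pm(s)\le M_\pm(0)\exp\big(sM_\pm'(0)/M_\pm(0)\big).
$$
We have $M_+(0)+M_-(0)=p_iu$, and $M_\pm(0)\ge c_0p_iu$ by (\ref{eq:lc}). Lemma \ref{lem:boundary} gives $M_+'(0)+M_-'(0)=\int Y_g^2d\sigma_i$.

In case (a), both ratios $M_\pm'(0)/M_\pm(0)$ are at most $1/\vartheta$. So $\PP(A)\,\E[Y^2|A]\le p_iue^{s/\vartheta}$.

In case (b), one of the two ratios is at most $1/\vartheta$. For that sign, $p_iue^{s/\vartheta}\ge M_\pm(s)\ge c_0\PP(A)\var(Y|A)$, because $Y$ is centered given $A$.

In both cases, (\ref{eq:varA}) gives $e^L\le C(1+L)^2e^{s/\vartheta}$. As $(1+L)^2\le C\alpha^{-2}e^{\alpha L/4}$, we obtain
$$
e^L\le C\alpha^{-3}\exp\Big(\frac{s}{(1-\alpha/4)\vartheta}\Big)\le C\alpha^{-3}e^{(1-3\alpha/4)s/\theta}.
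$$
It remains to integrate in $s$.
\end{pf}

\begin{prop}[The water level of a cell]\label{prop:level}
Let $\Gamma$ be locally optimal and put $\vartheta_i=\max(c_0s_{i,1},s_{i,2})\le\lambda_1$. Then:
\begin{enumerate}
\item $K_i(\theta)\le C\alpha^{-4}$ whenever $0<\alpha\le1/2$ and $\theta\le(1-\alpha)\vartheta_i$;
\item $\delta_i\le D(\vartheta_i)+C\vartheta_i$;
\item $s_{i,1}\le C\delta_i/d(\delta_i)$.
\end{enumerate}
\end{prop}
\begin{pf}
By (\ref{eq:second}), condition (a) holds with $\vartheta=c_0s_{i,1}$ for the first eigenvector of $\Sigma_i$. Condition (b) holds with $\vartheta=s_{i,2}$ on the span of the first two. This proves the first claim. The second follows from $s_{i,1}\le\vartheta_i/c_0$ and $s_{i,j}\le\min(\lambda_j,\vartheta_i)$ for $j\ge2$.

For the third claim, let $\theta=\vartheta_i/2$ and
$$
M(t)=\E\,e^{-|X-a_i|^2/2t}=\prod_j\Big(1+\frac{\lambda_j}t\Big)^{-1/2}\exp\Big(-\frac{\langle a_i,e_j\rangle^2}{2(t+\lambda_j)}\Big).
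$$
The product formula shows that $M(\theta/2)\le e^{-d(\theta)/8}M(\theta)$. Since $2\psi_i^+\le|x-a_i|^2$, the first claim gives $M(\theta)\le Cp_i$. By Markov's inequality in the cell,
$$
p_i\le2\,\PP(|X-a_i|^2\le2\delta_i)\le2e^{2\delta_i/\theta}M(\theta/2).
$$
Therefore $d(\theta)\le C+16\delta_i/\theta$. As $\theta\le\delta_i$, this implies $d(\delta_i)\le C\delta_i/\vartheta_i$.
\end{pf}

\section{Gaussian noise and the weight of a cell}\label{sec:noise}

\subsection{An entropy inequality}

Fix $\alpha\in(0,1/4]$ and put $\eta=\alpha^2$. For $\kappa>0$, define $\rho(\kappa)\in(0,1)$ by
$$
\rho=1-\alpha\quad\text{if }\kappa\le1-\alpha,\qquad\qquad\rho^2=1-\frac{\eta}{\kappa+2\alpha-1}\quad\text{if }\kappa>1-\alpha .
$$

\begin{lemm}[One coordinate]\label{lem:one}
With $\rho=\rho(\kappa)$, we have $\kappa(1-\rho)\le\alpha$. Moreover, in the notation of (\ref{eq:epi}), if $\HH(\zeta)<\infty$,
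$$
\HH(\zeta')+\kappa(1-\rho)m^2\le(1-\eta)\HH(\zeta)+\eta\,\1_{\kappa>1-\alpha}\Big(q+\frac12\log(\kappa+2\alpha)+\eta\Big).
$$
\end{lemm}
\begin{pf}
Suppose that $\kappa\le1-\alpha$. By (\ref{eq:epi}) and the concavity of the logarithm, $\HH(\zeta')\le\rho^2\HH(\zeta)$ and $m^2\le2\HH(\zeta)$. The claim follows from $\rho^2+2\kappa(1-\rho)\le1-\alpha^2$.

Suppose now that $\kappa>1-\alpha$. Put $k=\kappa+2\alpha$ and $\tau=1-\rho^2$. Then $\tau\le\alpha$ and $k\tau=\eta+\tau\le2\alpha$. Hence $k\rho\ge k-k\tau\ge\kappa$. Since $1-\rho\le\tau/2\rho$, we get $\kappa(1-\rho)\le k\tau/2\le\alpha$. By (\ref{eq:epi}),
$$
2\HH(\zeta')+k\tau m^2-2(1-\eta)\HH(\zeta)\le2\eta q+f(v),
$$
where $f(v)=k\tau(1-v)-\log((1-\tau)v+\tau)+(1-\eta)\log v$. Concavity gives the two bounds
$$
\log\big((1-\tau)v+\tau\big)\ge(1-k\tau)\log\frac{(1-\tau)v}{1-k\tau}-k\tau\log k,\qquad\log v\le kv-1-\log k .
$$
After the first one is inserted, the coefficient of $\log v$ in $f$ is $k\tau-\eta=\tau$. The second one then removes $v$:
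$$
f(v)\le\eta\log k+\eta+(1-\tau-\eta)\log\Big(1-\frac\eta{1-\tau}\Big)\le\eta\log k+\frac{\eta^2}{1-\tau}\le\eta\log k+2\eta^2 .
$$
This is the announced inequality.
\end{pf}

Given $\theta>0$, set $\kappa_j=\lambda_j/\theta$, $\rho_j=\rho(\kappa_j)$ and $J=\{j:\kappa_j>1-\alpha\}$. Note that $|J|\le2d(\theta)$. We partially resample the Karhunen-Lo\`eve coordinates, using an independent copy $(\tilde\xi_j)$ of $(\xi_j)$:
$$
\xi_j'=\rho_j\xi_j+\sqrt{1-\rho_j^2}\;\tilde\xi_j,\qquad X'=\sum_j\sqrt{\lambda_j}\,\xi_j'e_j .
$$
Then $X'$ has law $\mu$. The Gaussian vectors $U_\pm=(X\pm X')/2$ are independent, and by Lemma \ref{lem:one} the covariance of $U_-$ has norm at most $\theta/2$. Finally, let
\begin{equation}\label{eq:Z}
Z=Q+\frac{\Phi(X)-\Phi(X')}{2\theta},\qquad Q=\sum_j\gamma_j(\xi_j^2-1),\qquad\gamma_j=\eta\1_{j\in J}-\tfrac12\kappa_j(1-\rho_j^2).
\end{equation}
We have $|\gamma_j|\le\min(1,\kappa_j)$, so that $\sum_j\gamma_j^2\le d(\theta)$. The variable $Z$ is the same for all cells.

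\begin{prop}[The weight of a centered cell]\label{prop:weight}
If $V_i$ is centered, then
$$
\log\frac1{p_i}\le R(\theta)+4\alpha\,d(\theta)+\alpha^{-2}\big(\log K_i(\theta)+\E_iZ\big).
$$
\end{prop}
\begin{pf}
Let $\nu$ and $\nu'$ be the laws of $X$ and $X'$ given $X\in V_i$, so that $\HH(\nu|\mu)=\log(1/p_i)$. Put $m_j=\E_i\xi_j$ and $q_j=\E_i\xi_j^2-1$. The variational bound on entropy, with $f=-\psi_i^+/\theta$, gives
\begin{equation}\label{eq:DV}
\log\frac1{p_i}\le\log K_i(\theta)+\HH(\nu'|\mu)+\frac1\theta\,\E_i\psi_i^+(X').
\end{equation}
On $\{X\in V_i\}$, identity (\ref{eq:psi}) reads $2\psi_i^+(X')=|X'-a_i|^2-|X-a_i|^2+\Phi(X)-\Phi(X')$. The cell is centered, so $\langle a_i,e_j\rangle=\sqrt{\lambda_j}\,m_j$ and
\begin{equation}\label{eq:depth}
\frac1\theta\,\E_i\psi_i^+(X')=\sum_j\kappa_j(1-\rho_j)m_j^2-\frac12\sum_j\kappa_j(1-\rho_j^2)q_j+\frac{\E_i[\Phi(X)-\Phi(X')]}{2\theta}.
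\end{equation}
By the chain rule, $\HH(\nu'|\mu)$ is the sum over $j$ of the mean relative entropy of $\xi_j'$ given $(\xi_l')_{l<j}$. These variables are conditionally independent of $\xi_j'$ given $(\xi_l)_{l<j}$. By convexity, each term can therefore only increase if we condition on $(\xi_l)_{l<j}$ instead. We apply Lemma \ref{lem:one} to the conditional law of $\xi_j$, and take expectations. The mean square of the conditional mean is at least $m_j^2$. Summing over $j$ and using the chain rule for $\nu$, we get
$$
\HH(\nu'|\mu)+\sum_j\kappa_j(1-\rho_j)m_j^2\le(1-\eta)\log\frac1{p_i}+\eta\sum_{j\in J}\Big(q_j+\frac12\log(\kappa_j+2\alpha)+\eta\Big).
$$
Together with (\ref{eq:DV}) and (\ref{eq:depth}), this gives
$$
\eta\log\frac1{p_i}\le\log K_i(\theta)+\E_iZ+\eta\sum_{j\in J}\Big(\frac12\log(\kappa_j+2\alpha)+\eta\Big).
$$
The last sum is at most $R(\theta)+2\alpha|J|\le R(\theta)+4\alpha d(\theta)$.
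\end{pf}

\subsection{The Shannon bound for locally optimal cells}

It remains to see that $\E_iZ$ is small for most cells. This comes from the reversibility of the noise, in the spirit of the Markov type inequalities of \cite{NPSS}.

\begin{lemm}[Most cells are typical]\label{lem:typical}
Consider Voronoi cells, and let $\ell>0$. Outside a family of cells of total probability at most $3e^{-\ell}$,
$$
\alpha^{-2}\,\E_iZ\le\alpha\big(d(\theta)+\delta_i/\theta\big)+C\alpha^{-5}\ell .
$$
\end{lemm}
\begin{pf}
For $0\le t\le1/4$, we have $\sum_ip_ie^{t\E_iQ}\le\E e^{tQ}\le e^{2t^2d(\theta)}$. So $\E_iQ\le C(\sqrt{\ell d(\theta)}+\ell)$ outside a family of probability $e^{-\ell}$.

Next, $W=F(X)-F(X')=F(U_++U_-)-F(U_+-U_-)$ is an odd and $2$-Lipschitz function of $U_-$. Given $U_+$, it is thus centered, and $\PP(|W|>t)\le2e^{-t^2/4\theta}$. It follows that
$$
\sum_ip_i\exp\big(\E_iW^2/12\theta\big)\le\E\exp(W^2/12\theta)\le2 .
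$$
So $\E_iW^2\le12\theta\ell$ outside a family of probability $2e^{-\ell}$. Since $F(X)^2-F(X')^2\le2F(X)W$, we then have
$$
\frac{\E_i[\Phi(X)-\Phi(X')]}{2\theta}\le\sqrt{12\ell\delta_i/\theta}.
$$
We conclude by the inequality between arithmetic and geometric means.
\end{pf}

\begin{theo}[Shannon's bound for locally optimal quantizers]\label{thm:main}
There is a universal constant $c>0$ such that (\ref{eq:main}) holds for every centered Gaussian vector $X$, every locally optimal codebook, every $\theta>0$ and every $\varepsilon\in(0,1)$.
\end{theo}
\begin{pf}
We may assume that $N\ge2$. Write $d=d(\theta)$ and $\alpha=\varepsilon/C_1$, where the universal constant $C_1\ge4$ is fixed below. We prove the bound $2e^{-\alpha^7d/2}$. It exceeds $1$ if $d<\alpha^{-7}$, so assume that $d\ge\alpha^{-7}$.

If $(1-\alpha)\vartheta_i<\theta$, Proposition \ref{prop:level} and the inequality $\theta\le\alpha D(\theta)$ give $\delta_i\le(1+C\alpha)D(\theta)$.

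Otherwise, there is an integer $r\ge0$ such that $\theta_r=2^r\theta$ satisfies $\theta_r\le(1-\alpha)\vartheta_i<2\theta_r$. By Proposition \ref{prop:level},
$$
K_i(\theta_r)\le C\alpha^{-4},\qquad\delta_i/\theta_r\le Cd(\theta_r)+C\le Cd .
$$
Since $\theta_r\le\lambda_1$, we also have $R(\theta_r)\le R(\theta)-r/3$. For each $r$, apply Lemma \ref{lem:typical} at level $\theta_r$, with $\ell=\alpha^6d+2\log(r+1)$. The exceptional families have total probability at most $5e^{-\alpha^6d}\le2e^{-\alpha^7d/2}$. For any other cell of this second kind, Proposition \ref{prop:weight} at level $\theta_r$ gives
$$
\log\frac1{p_i}\le R(\theta)+C\alpha d+C\alpha^{-3}+\Big(C\alpha^{-5}\log(r+1)-\frac r3\Big)\le R(\theta)+C\alpha d+C\alpha^{-6}\le R(\theta)+C\alpha d .
$$
If $C_1$ is large enough, every non-exceptional cell therefore satisfies $\delta_i\le(1+\varepsilon)D(\theta)$ or $p_i\ge e^{-R(\theta)-\varepsilon d}$.
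\end{pf}

\begin{remark}[A bound from the largest weight]
Since $\delta_i\le\tr\Lambda$, the theorem gives
\begin{equation}\label{eq:certificate}
\max_ip_i<e^{-R(\theta)-\varepsilon d(\theta)}\quad\Longrightarrow\quad\cD(\Gamma)\le(1+\varepsilon)D(\theta)+2e^{-c\varepsilon^7d(\theta)}\tr\Lambda .
\end{equation}
Local optimality is understood in the whole space $E$. If a codebook is optimized only in the span of $e_1,\dots,e_m$, the theorem applies to the truncated vector.
\end{remark}

\section{Asymptotics of locally optimal quantizers}\label{sec:asymptotics}

\subsection{Concentration of the error and a relocation test}

Theorem \ref{thm:main} treats each cell at its own level. We now show that this level is nearly the same for most cells. Gaussian concentration is not sufficient here, because $\cD(\Gamma)$ is much smaller than $\lambda_1$.

\begin{prop}[Concentration of the error]\label{prop:conc}
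Let $E$ be infinite-dimensional. Along any sequence of locally optimal codebooks with $\cD(\Gamma)\to0$, we have $\var F(X)^2=o(\cD(\Gamma)^2)$.
\end{prop}
\begin{pf}
We abbreviate $F(X)$ to $F$. Let $u$ be a polynomial in finitely many coordinates $x_j=\langle x,e_j\rangle$, and let $\mathcal Lu=\sum_j(\partial_j^2u-x_j\partial_ju/\lambda_j)$. Two Gaussian integrations by parts give $\E\|\nabla^2u\|_{HS}^2\le\E(\mathcal Lu)^2$. On $V_i$, the gradient of $F^2$ is $2(x-a_i)$, whose mean under $\E_i$ is zero. By (\ref{eq:LV}), applied in each cell with $\tr\Sigma_i^2\le s_{i,1}\delta_i$,
$$
-\E[F^2\mathcal Lu]=2\sum_ip_i\,\E_i\langle X-a_i,\nabla u-\E_i\nabla u\rangle\le C\Big(\sum_ip_i\,\delta_i\sqrt{s_{i,1}\delta_i}\Big)^{1/2}\big(\E(\mathcal Lu)^2\big)^{1/2}.
$$
The functions $\mathcal Lu$ are dense in the space of centered square-integrable variables. Using the third claim of Proposition \ref{prop:level}, we obtain
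$$
\var F^2\le C\sum_ip_i\,\delta_i^2\,d(\delta_i)^{-1/2}.
$$
Fix $t>0$. If $\delta_i>2t^2$, then $\delta_i\le2\E_i[F^2\1_{F>t}]$. Also $d(\delta_i)\ge d(\tr\Lambda)=1$ for all $i$. Hence
\begin{equation}\label{eq:absorb}
\var F^2\le C\,d(2t^2)^{-1/2}\,\E F^4+C\,\E[F^4\1_{F>t}].
\end{equation}
Write $\PP(F>t/2)=\Psi(z)$. Since $\cD(\Gamma)\to0$, we have $z\to\infty$. By (\ref{eq:iso}), for $y\ge t$,
$$
\PP(F>y)\le\Psi(z)\exp\big(-z(y-t/2)/\sqrt{\lambda_1}\big).
$$
Thus $\E[F^4\1_{F>t}]=o(\PP(F>t/2))=o(\E F^4)$. As $d(2t^2)\to\infty$ when $t\to0$, inequality (\ref{eq:absorb}) shows that $\var F^2=o(\E F^4)$. The claim follows from $\E F^4=\var F^2+\cD(\Gamma)^2$.
\end{pf}

Let $V_l$ be a lightest cell and $V_h$ a heaviest one, with $l\ne h$. Cut $V_h$ in two by the hyperplane through $a_h$ orthogonal to a first eigenvector of $\Sigma_h$. Replace $a_l$ and $a_h$ by the barycenters of the two halves. We say that $\Gamma$ \emph{passes the relocation test} if this does not decrease the distortion.

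\begin{prop}[Relocation test]\label{prop:test}
Let $\Gamma$ have $N\ge2$ centered Voronoi cells and pass the relocation test. If $\theta_N$ is defined by $R(\theta_N)=\log N$, then
$$
\frac1{2N_*}\le\max_ip_i\le C\,\frac{\lambda_1}{\theta_N}\,\frac{\log(2N)}N .
$$
\end{prop}
\begin{pf}
The first inequality is clear. Let $Y$ be the coordinate of $X-a_h$ along the chosen eigenvector. Serving each half of $V_h$ by its own barycenter saves at least $p_h(\E_h|Y|)^2\ge cp_hs_{h,1}$, by (\ref{eq:lc}). Serve $V_l$ by the barycenter $a'$ of the heavier half. Both $|a_l|^2$ and $|a'|^2$ are at most $2\lambda_1\log(2/p_l)$, and $p_l\le1/N$. So this costs
$$
p_l|a_l-a'|^2\le8\lambda_1\log(2N)/N .
$$
Hence $p_hs_{h,1}\le C\lambda_1\log(2N)/N$.

Relative entropy with respect to a product measure is superadditive, and $\xi_j$ has variance at most $s_{h,1}/\lambda_j$ under $\E_h$. By (\ref{eq:epi}), we get $R(es_{h,1})\le\log(1/p_h)\le\log N$. Therefore $es_{h,1}\ge\theta_N$.
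\end{pf}

\subsection{Functional quantization and high dimension}

Suppose that $\lambda_j\sim\varphi(j)$, where $\varphi$ is decreasing and regularly varying with index $-b<-1$. This covers Brownian motion, the Brownian bridge, Ornstein-Uhlenbeck processes and fractional Brownian motion \cite{LP}. Let $n(\theta)$ be the number of eigenvalues above $\theta$. By Karamata's theorem, as $\theta\to0$ and $r\to\infty$,
\begin{equation}\label{eq:karamata}
R(\theta)\sim\frac b2\,n(\theta),\qquad d(\theta)\sim\frac b{b-1}\,n(\theta),\qquad\Delta(r)\sim\Big(\frac b2\Big)^{b-1}\frac b{b-1}\,r\varphi(r).
\end{equation}
In particular, $\Delta$ is regularly varying with index $1-b$.

\begin{theo}[Locally optimal functional quantizers]\label{thm:functional}
Under this assumption, consider a sequence of locally optimal codebooks.
\begin{enumerate}
\item If $\cD(\Gamma)\to0$, then $\cD(\Gamma)\sim\Delta(\log N_*)$. In particular, $\cD(\Gamma)\sim\mathcal E_N^2$ if and only if $\log N_*\sim\log N$.
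\item If $N\to\infty$ and the codebooks pass the relocation test, then $\cD(\Gamma)\sim\Delta(\log N)\sim\mathcal E_N^2$.
\end{enumerate}
\end{theo}
\begin{pf}
Fix $\varepsilon\in(0,1)$ and define $\theta_\pm$ by
$$
D(\theta_-)=(1+\varepsilon)^{-2}\cD(\Gamma),\qquad D(\theta_+)=(1+\varepsilon)\cD(\Gamma).
$$
Both levels tend to $0$. By Proposition \ref{prop:conc}, $F(X)^2/\cD(\Gamma)\to1$ in $L^2$. The same is true of its conditional expectation given the cell. So the cells with $\delta_i>(1+\varepsilon)D(\theta_-)$ have total probability $1-o(1)$. By Theorem \ref{thm:main}, so do the cells of weight at least $e^{-R(\theta_-)-\varepsilon d(\theta_-)}$. This bounds $N_*$ from above.

On the other hand, $S_{\theta_+}/D(\theta_+)\to1$ in $L^2$, so that $\PP(F(X)^2>S_{\theta_+})\to0$. With (\ref{eq:converse}), we eventually have
$$
R(\theta_+)-\log4\le\log N_*\le R(\theta_-)+\varepsilon d(\theta_-).
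$$
By (\ref{eq:karamata}), $d(\theta_-)=O(R(\theta_-))$. We apply the regularly varying function $\Delta$ and let $\varepsilon\to0$, which gives $\cD(\Gamma)\sim\Delta(\log N_*)$.

For the second claim, $1/\theta_N$ is at most a power of $\log N$. Proposition \ref{prop:test} thus gives $\max_ip_i\le N^{-1+o(1)}$ and $\log N_*\sim\log N$. Using (\ref{eq:certificate}) with a fixed $\theta$, and then letting $\theta\to0$, we see that $\cD(\Gamma)\to0$. Hence $\cD(\Gamma)\sim\Delta(\log N)$.

Finally, $\Delta(\log N)\sim\mathcal E_N^2$ by \cite{LP}. This completes the second claim and gives the equivalence in the first.
\end{pf}

\begin{remark}
For Brownian motion, the theorem gives $\cD(\Gamma)\sim2T^2/(\pi^2\log N_*)$. The proof also shows that the threshold $1/2$ in the definition of $N_*$ can be replaced by any number in $(0,1)$. Global minimizers are locally optimal and pass the test, so the argument recovers the sharp rate of \cite{LP} without random codes or block quantizers.
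\end{remark}

\begin{theo}[The standard Gaussian vector]\label{thm:iid}
Let $X\sim\mathcal N(0,I_n)$. As $n\to\infty$, uniformly over all locally optimal codebooks of all sizes,
$$
\frac{\cD(\Gamma)}n=N_*^{-2/n}+o(1).
$$
For those that pass the relocation test, $N_*$ can be replaced by $N$.
\end{theo}
\begin{pf}
For $\theta\le1$, we have $D(\theta)=n\theta$, $R(\theta)=\frac n2\log(1/\theta)$ and $d(\theta)=n$. Put $x=\cD(\Gamma)/n\le1$. The Gaussian Poincar\'e inequality gives $\var F(X)^2\le4n$. Fix $\varepsilon\in(0,1)$.

If $x>2\varepsilon$, take $\theta=x-2\varepsilon$. The cells with $\delta_i>(1+\varepsilon)n\theta$ have probability $1-o(1)$, so Theorem \ref{thm:main} gives $N_*^{-2/n}\ge e^{-2\varepsilon}(x-2\varepsilon)$ for large $n$. If $x+\varepsilon\le1$, then (\ref{eq:converse}) with $\theta=x+\varepsilon$ gives $N_*^{-2/n}\le4^{2/n}(x+\varepsilon)$ for large $n$. In the remaining cases these two bounds are trivial.

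The last assertion follows from Proposition \ref{prop:test}, which gives $N\ge N_*\ge cN^{1-2/n}/\log(2N)$.
\end{pf}

\subsection{Quantization with equal weights}\label{sec:equal}

For $a\in E^N$, let $\cW(a)$ be the squared quadratic Wasserstein distance between $\mu$ and the uniform measure on $a_1,\dots,a_N$, counted with multiplicity. By (\ref{eq:converse}), $\cW(a)\ge\Delta(\log N)$. No point can now be wasted, but the constraint on the weights may stabilize configurations that violate (\ref{eq:second}). The next lemma shows that, on average, it can do so in only a few directions per cell.

\begin{lemm}[Second-order condition with equal weights]\label{lem:equal}
Let $a$ be a local minimizer of $\cW$, with $N\ge2$. Its points are distinct, and the optimal coupling is given by centered cells with offsets and weights $p_i=1/N$. For $\alpha\in(0,1)$, let $r_i$ be the number of eigenvalues above $1+\alpha$ of the operator
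$$
B_i=N\int(x-a_i)\otimes(x-a_i)\,\sigma_i(dx).
$$
Then $N^{-1}\sum_ir_i\le4/\alpha$.
\end{lemm}
\begin{pf}
In any optimal coupling, each point is the barycenter of the mass it receives, since otherwise a small move would decrease the cost. If two points coincided, we could share their mass along a hyperplane and obtain two different barycenters. So the points are distinct. By semi-discrete duality \cite{AHA},
$$
\cW(a)=\max_\omega\Big(\E\Phi(X)+\frac1N\sum_k\omega_k\Big),
$$
and the cells of a maximizer have weight $1/N$ and give the optimal coupling. They are therefore centered.

Let $u\in E^N$. Move $a_k$ to $a_k+tu_k$ and write the new offsets as $\omega_k+t^2|u_k|^2+2t\beta_k$. With $h_k^\beta(x)=\langle x-a_k,u_k\rangle+\beta_k$, identity (\ref{eq:gain}) gives, for small $t>0$,
$$
0\le\tfrac12\cW(a+tu)-\tfrac12\cW(a)=\frac{t^2}{2N}\sum_k|u_k|^2-\min_{\beta\in\R^N}G(th^\beta).
$$
Choose minimizers $\beta^t$ with zero sum. They stay bounded as $t\to0$. Otherwise, by convexity, $t^{-2}G(th^{\beta^t}/|\beta^t|)$ would tend to $0$ along a sequence. Lemma \ref{lem:boundary} would then give a non-constant vector $\beta$ such that $\beta_i=\beta_k$ whenever $\sigma_{ik}\ne0$. This is impossible, because a generic segment between two cells crosses only such faces. Passing to a limit point of $\beta^t$, Lemma \ref{lem:boundary} gives
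\begin{equation}\label{eq:constrained}
\|Au\|^2-\|\Pi Au\|^2\le\frac1N\sum_k|u_k|^2 .
\end{equation}
Here the norm is that of $\bigoplus_{i<k}L^2(\sigma_{ik})$, and $(Au)_{ik}(x)=\langle x-a_i,u_i\rangle-\langle x-a_k,u_k\rangle$. The operator $\Pi$ is the orthogonal projection onto the families $(\beta_i-\beta_k)_{i<k}$, and its rank is less than $N$.

Take $u_i=B_i^{-1/2}\zeta_i$, where the $\zeta_i$ are independent standard Gaussian vectors in the spans of the $r_i$ eigenvectors concerned. Put $\bar r=N^{-1}\sum_ir_i$. Then $\E\|Au\|^2=\bar r$, and the right-hand side of (\ref{eq:constrained}) has mean at most $\bar r/(1+\alpha)$. Since $\|Au\|^2\le\frac2N\sum_i|\zeta_i|^2$, the bound on the rank gives $\E\|\Pi Au\|^2\le2$. Hence $\alpha\bar r/(1+\alpha)\le2$.
\end{pf}

\begin{theo}[Local minima with equal weights]\label{thm:equal}
For every $\varepsilon\in(0,1)$, there is a constant $C_\varepsilon$ with the following property. If
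$$
\log N\ge R(\theta)+\varepsilon d(\theta)\qquad\text{and}\qquad D(\theta)\ge C_\varepsilon\lambda_1,
$$
then every local minimizer of $\cW$ on $E^N$ satisfies $\cW(a)\le(1+\varepsilon)D(\theta)$.

In particular, if $X\sim\mathcal N(0,I_n)$ and $n^{-1}\log N\to r>0$, all local minima of $\cW$ are equal to $n(e^{-2r}+o(1))$.
\end{theo}
\begin{pf}
By Lemma \ref{lem:equal}, $\cW(a)=N^{-1}\sum_i\tr\Sigma_i\le\tr\Lambda$, so we may assume that $\theta\le\lambda_1$. Write $d=d(\theta)$ and $\alpha=\varepsilon/10$. Then $d\ge C_\varepsilon$ and $\tr\Lambda\le\lambda_1d$.

Let $S$ be the set of indices $i$ such that $(1-\alpha)s_{i,r_i+2}\ge(1+\alpha)\theta$. For $i\notin S$, we have
$$
\delta_i\le(r_i+1)\lambda_1+(1+3\alpha)D(\theta).
$$
For $i\in S$, the span of the first $r_i+2$ eigenvectors of $\Sigma_i$ contains a plane on which $\langle B_ig,g\rangle\le(1+\alpha)|g|^2$. Condition (b) of Lemma \ref{lem:growth} holds there with $\vartheta=s_{i,r_i+2}/(1+\alpha)$, so that $K_i(\theta)\le C\alpha^{-4}$. As $p_i=1/N$, Proposition \ref{prop:weight} gives
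$$
\E_iZ\ge6\alpha^3d-\log(C\alpha^{-4})\ge\alpha^3d
$$
if $C_\varepsilon$ is large enough.

The variable $\Phi(X)-\Phi(X')$ is odd in $U_-$, and $\E|\nabla\Phi(X)|^2=4\cW(a)$. The Poincar\'e inequality in $U_-$ therefore bounds its second moment by $8\theta\cW(a)$. Hence $\E Z^2\le4(d+\cW(a)/\theta)$, and by Chebyshev's inequality
$$
\frac1N\sum_{i\in S}\delta_i\le\lambda_1d\,\frac{\E Z^2}{\alpha^6d^2}\le4\alpha^{-6}\lambda_1\Big(1+\frac{\cW(a)}{D(\theta)}\Big).
$$
Adding the two contributions and using Lemma \ref{lem:equal},
$$
\cW(a)\le(1+3\alpha)D(\theta)+C\alpha^{-6}\lambda_1\Big(1+\frac{\cW(a)}{D(\theta)}\Big).
$$
If $C_\varepsilon\ge C\alpha^{-7}$, this gives $(1-\alpha)\cW(a)\le(1+4\alpha)D(\theta)$, which is the claim. For $\mathcal N(0,I_n)$, take $\theta=e^{-2r+4\varepsilon}$ with $\varepsilon$ small, and use $\cW(a)\ge\Delta(\log N)=nN^{-2/n}$.
\end{pf}

\begin{remark}
The condition $D(\theta)\ge C_\varepsilon\lambda_1$ holds for long blocks of a stationary source with bounded spectral density, coded at a fixed rate. It fails for a fixed process as $N\to\infty$. In that regime, our results are those of Theorem \ref{thm:functional}.
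\end{remark}

\appendix
\section{Boundary expansions}\label{sec:appendix}

We prove Lemma \ref{lem:boundary}. For fixed $i$, the hyperplanes $\{\ell_{ik}=0\}$, $k\ne i$, are distinct. Indeed, suppose that $\ell_{il}=t\,\ell_{ik}$ with $l\ne k$. If $t<0$, then $V_i$ is negligible. If $0<t<1$, then $V_l$ is negligible, and if $t>1$, then $V_k$ is. If $t=1$, then $a_k=a_l$.

By Gaussian regression, the law of $X$ given $\ell_{ik}(X)=s$ is that of $X^k_s=X^k_0+sv_k$ for a fixed vector $v_k$. Let $\chi_k(s)$ be the indicator of the event that $\ell_{il}(X^k_s)<s$ for all $l\ne i,k$. Almost surely, $\ell_{il}(X^k_0)\ne0$ for these $l$. Hence $\chi_k(s)\to\1_{V_i}(X^k_0)$ almost surely as $s\to0$.

Almost surely, a single index $k$ attains the maximum in $\psi_i(X)$. Splitting according to this index,
$$
\E\big[f(X)\1_{\psi_i(X)\le s}\big]=\sum_{k\ne i}\int_{-\infty}^s\varphi_{ik}(y)\,\E\big[f(X^k_y)\chi_k(y)\big]\,dy .
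$$
The integrands are continuous at $y=0$ by dominated convergence, and their sum there is $\int f\,d\sigma_i$. This proves the first claim.

For the second claim, we bound the maximum in $G(th^t)$ from below on $V_i$ by $(\ell_{ik}+t(h^t_k-h^t_i))_+$, where $k$ is the index attaining $\psi_i$. With the change of variable $y=-tr$,
$$
t^{-2}G(th^t)\ge\sum_i\sum_{k\ne i}\int_0^\infty\varphi_{ik}(-tr)\,\E\Big[\big((h^t_k-h^t_i)(X^k_{-tr})-r\big)_+\,\chi_k(-tr)\Big]dr .
$$
By Fatou's lemma, the lower limit is at least $\frac12\sum_i\sum_{k\ne i}\int(h_k-h_i)_+^2\,d\sigma_{ik}$. Since $\sigma_{ik}=\sigma_{ki}$, this is the announced bound.\hfill$\square$

\end{document}
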